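\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\newtheorem{example}[lem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fz}{\mathfrak z}
\newcommand{\su}{\mathfrak{su}}
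\newcommand{\so}{\mathfrak{so}}
\newcommand{\sy}{\mathfrak{sp}}

\begin{document}

\title[Cohen--Macaulay actions of cohomogeneity one]{Cohen--Macaulay actions of cohomogeneity one\\ with arbitrary isotropy groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the generalized cohomogeneity one spaces whose rational equivariant cohomology is Cohen--Macaulay, with no assumption on the isotropy groups, and we give a formula for the depth. This removes all three hypotheses from a theorem of Amann and Zarei. For Alexandrov spaces with connected principal isotropy group and normal fibers of positive dimension we then solve the resulting cohomological condition. The outcome is an explicit list, complete except for two configurations involving the $13$-dimensional Berger space.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this article is to decide, for every group diagram, whether the associated cohomogeneity one space has Cohen--Macaulay equivariant cohomology, and to express the answer geometrically for Alexandrov spaces.

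Let $G$ be a compact connected Lie group with closed subgroups $H\subseteq K^\pm$. The \emph{generalized cohomogeneity one space} with group diagram $(G,H,K^-,K^+)$ is the double mapping cylinder $X$ of
\[
G/K^-\longleftarrow G/H\longrightarrow G/K^+ .
\]
Its \emph{normal fibers} are $F^\pm=K^\pm/H$. Cohomology has rational coefficients. We call $X$ \emph{Cohen--Macaulay} if the depth of the $H^*(BG)$-module $H_G^*(X)$ equals its dimension. This weakens equivariant formality, which asks for a free module. Throughout we put
\[
r=\rank H,\qquad r^\pm=\rank K^\pm,\qquad Q=H^*(BH)/(\im\rho^-+\im\rho^+),
\]
where $\rho^\pm\colon H^*(BK^\pm)\to H^*(BH)$ are the restriction maps.

Goertsches and Rollenske \cite{GR} proved that an action on a compact manifold is Cohen--Macaulay if all isotropy groups have the same rank. Goertsches and Mare \cite{GM1,GM2} proved it for all compact cohomogeneity one manifolds, smooth or topological. Carlson, Goertsches, He and Mare \cite{CGHM} computed the ring $H_G^*(X)$ for double mapping cylinders. Amann and Zarei \cite{AZ} discovered that the property can fail for Alexandrov spaces. Their main theorem says that $X$ is Cohen--Macaulay if and only if $r^-=r^+=r$ or $Q=0$, under three hypotheses:
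\begin{itemize}
\item $F^\pm$ are connected and of positive dimension;
\item $r^\pm\le r+1$;
\item $BH$ and $BK^\pm$ are Sullivan spaces.
\end{itemize}
They show by an example that this statement fails without the second hypothesis, and they leave open whether the third is needed. Our first result uses none of the three.

\begin{theorem}\label{A}
A generalized cohomogeneity one space is Cohen--Macaulay if and only if at least one of the following holds.
\begin{enumerate}
\item $r^-=r^+=r$.
\item $\max\{r^-,r^+\}=r+1$ and $Q=0$.
\item $\rho^-$ or $\rho^+$ is an isomorphism.
\end{enumerate}
Moreover, $Q=0$ as soon as $Q$ vanishes in degrees at most $\dim G/H$.
\end{theorem}

Condition (3) says that one of $K^\pm$ has the same rank and the same Weyl group as $H$. Theorem~\ref{A} is a consequence of the following formula.

\begin{theorem}\label{B}
For every group diagram, $\dim H_G^*(X)=\max\{r^-,r^+\}$ and
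\[
\depth H_G^*(X)=\begin{cases}
\depth Q&\text{if }Q\neq0,\\
\max\{r^-,r^+\}&\text{if $\rho^-$ or $\rho^+$ is an isomorphism},\\
r+1&\text{otherwise.}
\end{cases}
\]
\end{theorem}

The Sullivan hypothesis can now be removed from the other two main results of \cite{AZ} as well. All Alexandrov spaces below are closed, with an interval as orbit space.

\begin{theorem}\label{C}
Let $X$ be a cohomogeneity one Alexandrov space.
\begin{enumerate}
\item $X$ is Cohen--Macaulay if and only if both normal fibers have even dimension or $Q=0$.
\item $X$ is Cohen--Macaulay if one normal fiber has the rational homology of a point or of an odd-dimensional sphere. It is also Cohen--Macaulay if both normal fibers are spherical space forms, as is the case for orbifolds.
\item Two connected positively curved homogeneous spaces of positive dimension are the normal fibers of some such $X$ which is not Cohen--Macaulay if and only if at least one of them has odd dimension and neither has the rational homology of a point or of an odd-dimensional sphere.
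\end{enumerate}
\end{theorem}

It remains to understand when $Q$ vanishes. Suppose that the normal fibers have positive dimension and that neither is an odd-dimensional rational homology sphere. By the classification recalled in Section~\ref{S2}, the Lie algebra $\fk^\pm$ has a unique simple ideal $\fl^\pm$ which acts transitively on $F^\pm$. Put $\fh^\pm=\fh\cap\fl^\pm$, and let $\fp^\pm$ be the center of $\fh^\pm$. Fix a faithful unitary representation of $G$ and the inner product $\langle\xi,\eta\rangle=-\tr(\xi\eta)$. We use two numbers.
\begin{itemize}
\item If $\fp^-$ and $\fp^+$ are lines, then $\theta\in[0,\pi/2]$ is the angle between them.
\item If an ideal $\fs\cong\su(2)$ of $\fh^-$ acts non-trivially on $F^+$, we call it \emph{linking}. We then put $\kappa=|v^+|^2/|v|^2$, where $0\ne v\in\fs$ and $v^+$ is the component of $v$ in $\fl^+$.
\end{itemize}
A tilde denotes the universal cover, $W^7_{p,q}$ is an Aloff--Wallach space and $B^{13}$ is the Berger space.

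\begin{theorem}\label{D}
Let $X$ be a cohomogeneity one Alexandrov space whose normal fibers have positive dimension and are not odd-dimensional rational homology spheres. Assume that $H$ acts trivially on $H^*(BH_0)$, for instance that $H$ is connected.
\begin{enumerate}
\item Let $\tilde F^+=W^7_{p,q}$. Then $X$ is Cohen--Macaulay if and only if one of the following holds.
\begin{enumerate}
\item[(a)] $\tilde F^-=\HP^n$ with $n\ge1$, and there is a linking ideal.
\item[(b)] $\tilde F^-$ is $\CP^n$ with $n\ge 1$, an Aloff--Wallach space, or $B^{13}$, and $0<\theta<\pi/2$. If there is a linking ideal, then in addition $(\tilde F^-,\tan^2\theta,\kappa)$ is none of
\[
(\CP^2,2,\tfrac13),\qquad(\CP^2,\tfrac12,\tfrac23),\qquad(\CP^3,1,\tfrac16),\qquad(\CP^3,3+\tfrac1\kappa,\kappa).
\]
\end{enumerate}
\item Let $\tilde F^+=B^{13}$, and suppose that $\tilde F^-$ is not an Aloff--Wallach space. Then $X$ is not Cohen--Macaulay, except possibly when $\tilde F^-\in\{S^2,B^{13}\}$, $\fh^-\cap\fh^+=0$ and $\theta<\pi/2$.
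\end{enumerate}
\end{theorem}

Up to exchanging the signs, these two cases comprise all diagrams with normal fibers of positive dimension that are not already settled by the parity of the fibers or by Theorem~\ref{C}(2). The assumption on $H$ holds whenever $BH$ is a Sullivan space \cite[Section~3]{AZ}. In particular, we obtain Cohen--Macaulay Alexandrov spaces of unequal isotropy ranks for which neither $\rho^-$ nor $\rho^+$ is surjective (Example~\ref{E1}).

\begin{rem}
Theorems~\ref{A}, \ref{B} and \ref{C} have no exceptions. Theorem~\ref{D} falls short of a full list: it restricts the components of $H$, and it does not determine the Cohen--Macaulay diagrams within the two configurations named in (2). Any individual diagram is still decided by the finite test in Theorem~\ref{A}. We also do not claim that every configuration in (1) is realized in a compact group $G$.
\end{rem}

Let us indicate the ideas of the proofs. The even and odd parts of $H_G^*(X)$ are separate $H^*(BG)$-modules, and the odd part is a shift of $Q$. This replaces the rational homotopy theory used in \cite{AZ}. When $Q=0$ we sharpen the depth estimate of Goertsches and Mare \cite[Section~4]{GM1} to an equality; compare also \cite[Lemma~1.5]{AAM}. For Theorem~\ref{D}, the image of $\rho^+$ for an Aloff--Wallach fiber turns out to be the kernel of a divided difference operator, whose effect on $\im\rho^-$ we compute. The Berger space is treated by counting dimensions, apart from one configuration which we show cannot occur in any compact group.

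\medskip
\noindent\textbf{Structure of the article.}
Section~\ref{S2} collects facts on cohomogeneity one actions and Section~\ref{S3} those on Cohen--Macaulay modules. Theorems~\ref{A}, \ref{B} and \ref{C} are proved in Section~\ref{S4}, and Theorem~\ref{D} in Section~\ref{S5}. Section~\ref{S6} contains examples.

\section{Cohomogeneity one actions}\label{S2}

Write $R=H^*(BG)$, $A^\pm=H^*(BK^\pm)$ and $B=H^*(BH)$. These rings are concentrated in even degrees. Hence the Mayer--Vietoris sequence of $X$ becomes an exact sequence of $R$-modules
\begin{equation}\label{MV}
0\to E\to A^-\oplus A^+\xrightarrow{\ \rho^+-\rho^-\ }B\to Q\to0,
\end{equation}
with $E=H_G^{\rm even}(X)$ and $Q\cong H_G^{\rm odd}(X)$ up to a degree shift \cite[Theorem~3.5]{CGHM}. Since $R$ is evenly graded, $H_G^*(X)\cong E\oplus Q$ as an $R$-module, again up to this shift.

By \cite[Theorem~A]{GS}, cohomogeneity one Alexandrov spaces correspond to the group diagrams in which $F^\pm$ carry $K^\pm$-invariant metrics of positive curvature. Here $S^0$ and $S^1$ are allowed, and fibers of positive dimension are connected. By Berger's lemma, $r^\pm-r$ is $0$ if $\dim F^\pm$ is even and $1$ if it is odd \cite[Section~1]{WZ}.

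We use the classification of positively curved homogeneous spaces in the form of \cite[Tables A and B]{WZ}. Let $F=K/H$ be such a space, of positive dimension and not an odd-dimensional rational homology sphere. Then $\fk=\fl\oplus\fc$ is a sum of ideals, $\fk=\fl+\fh$, and $(\fl,\fh\cap\fl)$ appears in the following table. Except possibly for $W^7_{p,q}$, one has $\fc\subseteq\fh$. The last column gives the dimension of the center $\fp$ of $\fh\cap\fl$.
\[
\begin{array}{l|l|l|c}
\tilde F&\fl&\fh\cap\fl&\dim\fp\\ \hline
S^{2n},\ n\ge3&\so(2n+1)&\so(2n)&0\\
S^6&\mathfrak g_2&\su(3)&0\\
\HP^n,\ n\ge1&\sy(n+1)&\sy(n)\oplus\sy(1)&0\\
\mathbb{OP}^2&\mathfrak f_4&\so(9)&0\\
W^{12}&\sy(3)&\sy(1)^3&0\\
W^{24}&\mathfrak f_4&\so(8)&0\\
\CP^n,\ n\ge1&\su(n+1)&\su(n)\oplus\RR&1\\
\CP^{2n+1},\ n\ge1&\sy(n+1)&\sy(n)\oplus\RR&1\\
W^7_{p,q},\ p\ge q\ge1&\su(3)&\RR\, i\diag(p,q,-p-q)&1\\
B^{13}&\su(5)&\sy(2)\oplus\RR&1\\
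W^6&\su(3)&\RR^2&2
\end{array}
\]

\section{Cohen--Macaulay modules}\label{S3}

Let $L\subseteq G$ be a closed subgroup with maximal torus $T$ and Weyl group $W_L=N_L(T)/Z_L(T)$. Then
\[
H^*(BL)=H^*(BL_0)^L=H^*(BT)^{W_L}.
\]
This ring is a domain, and it is a finitely generated Cohen--Macaulay $R$-module of dimension $\rank L$ \cite[Proposition~2.6 and Remark~2.8]{GM1}.

The depth of a direct sum is the minimum of the depths. Thus a non-zero direct summand of a Cohen--Macaulay module is Cohen--Macaulay of the same dimension. For an exact sequence $0\to M'\to M\to M''\to0$ of finitely generated graded $R$-modules, \cite[Proposition~1.2.9]{BH} gives
\begin{equation}\label{DL}
\depth M'\ge\min\{\depth M,\depth M''+1\},
\end{equation}
and if $\depth M>\depth M''$, then $\depth M'=\depth M''+1$.

The Cohen--Macaulay assertion in part (2) of the next lemma is the counterpart for $X$ of \cite[Corollary~4.3]{GR}. We give a direct proof, since we also need the vanishing criterion.

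\begin{lem}\label{equal}
\begin{enumerate}
\item If $r^-=r$, then $\rho^-$ is injective, and its cokernel is zero or Cohen--Macaulay of dimension $r$.
\item If $r^-=r^+=r$, then $H_G^*(X)$ is Cohen--Macaulay of dimension $r$. In this case $Q=0$ if and only if $\rho^-$ or $\rho^+$ is an isomorphism.
\end{enumerate}
\end{lem}

\begin{proof}
Let $T$ be a maximal torus of $H$ and $S=H^*(BT)$. The finite group $W=N_G(T)/Z_G(T)$ acts faithfully and $R$-linearly on $S$.

(1) The map $\rho^-$ is the inclusion $S^{W_{K^-}}\subseteq S^{W_H}$. Averaging shows that its cokernel is a direct summand of $S$.

(2) Let $\Gamma$ be the finite bipartite graph with edge set $W/W_H$ and vertex set $W/W_{K^-}\sqcup W/W_{K^+}$. Applying the exact functor $\Hom_W(-,S)$ to its rational chain complex yields the middle map of \eqref{MV}. Therefore
\[
E=\Hom_W(H_0(\Gamma),S),\qquad Q=\Hom_W(H_1(\Gamma),S).
\]
Both are direct summands of finite sums of copies of $S$, which proves the first claim.

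If neither $\rho^-$ nor $\rho^+$ is an isomorphism, every vertex has valence $[W_{K^\pm}:W_H]\ge2$. Then $\Gamma$ contains a cycle and $H_1(\Gamma)\ne0$. Every irreducible representation of $W$ occurs in $S$, because the action is faithful. Hence $Q\ne0$. The converse is clear.
\end{proof}

\section{Proof of the general theorems}\label{S4}

\begin{proof}[Proof of Theorem~\ref{B}]
If all ranks agree, the dimension is given by Lemma~\ref{equal}. Otherwise $B$ and $Q$ have smaller dimension than $A^-\oplus A^+$, and \eqref{MV} gives $\dim H_G^*(X)=\dim E=\max\{r^-,r^+\}$.

Suppose that $Q\ne0$ and put $d=\depth Q$. Then $d\le\dim Q\le r$. Let $I=\im\rho^-+\im\rho^+$. We apply \eqref{DL} to
\[
0\to I\to B\to Q\to0\qquad\text{and}\qquad 0\to E\to A^-\oplus A^+\to I\to0 .
\]
The first sequence gives $\depth I\ge d$, and then the second gives $\depth E\ge d$. So $E\oplus Q$ has depth $d$.

If $\rho^-$ is an isomorphism, then $Q=0$ and $E\cong A^+$, which has depth $r^+\ge r=r^-$. The case of $\rho^+$ is symmetric.

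Finally, let $Q=0$ and suppose that neither map is an isomorphism. By Lemma~\ref{equal}(2) we may assume $r^+>r$. If also $r^->r$, consider
\[
0\to E\to A^-\oplus A^+\to B\to0 .
\]
If $r^-=r$, then $\rho^-$ is injective, and projection to $A^+$ gives an exact sequence
\[
0\to E\to A^+\to B/\im\rho^-\to0 .
\]
In both sequences the middle term has depth greater than $r$. The right-hand term is non-zero of depth $r$, by Lemma~\ref{equal}(1) in the second case. Hence $\depth E=r+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Conditions (1) and (3) are sufficient by Lemma~\ref{equal} and Theorem~\ref{B}. Assume that both fail, so that the dimension is at least $r+1$. If $Q\ne0$, the depth is at most $r$. If $Q=0$, it equals $r+1$. Thus depth and dimension agree exactly when (2) holds.

By Cartan's theorem on the cohomology of homogeneous spaces, $H^*(BH_0)\otimes_R\QQ$ embeds into $H^*(G/H_0)$; see \cite{On}. So the $R$-module $H^*(BH_0)$ is generated in degrees at most $\dim G/H$. The same holds for its direct summand $B$, and hence for $Q$.
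\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Part (1) follows from Theorem~\ref{A} and Berger's lemma.

(2) If $F^+$ is rationally acyclic, the fibration $F^+\to BH\to BK^+$ shows that $\rho^+$ is an isomorphism. Now let $F^+$ be an odd-dimensional rational homology sphere. Put $H_1=H\cap K_0^+$, so that $F^+=K_0^+/H_1$. As $BK_0^+$ is simply connected and has no odd cohomology, the Gysin sequence shows that $H^*(BK_0^+)\to H^*(BH_1)$ is onto. We have $K^+=K_0^+H$, so taking $H$-invariants shows that $\rho^+$ is onto. This averaging step is that of \cite[Proposition~3.1]{GM1}. In both cases $Q=0$.

Of two spherical space forms, either both have even dimension or one is an odd-dimensional rational homology sphere. For the normal fibers of orbifolds see \cite[Section~2]{AZ}.

(3) Necessity follows from (1) and (2). For sufficiency we use the join, as in \cite{AZ}. Write $F^\pm=G^\pm/H^\pm$ with $G^\pm$ connected and acting isometrically. The join $F^-*F^+$ has group diagram
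\[
(G^-\times G^+,\ H^-\times H^+,\ G^-\times H^+,\ H^-\times G^+).
\]
By the K\"unneth formula, $Q$ is the tensor product of the cokernels of the two maps $H^*(BG^\pm)\to H^*(BH^\pm)$.

Suppose that one of these maps is onto. Its kernel is a prime ideal of height at most one in a polynomial ring, so it is zero or principal. The term $\operatorname{Tor}_{H^*(BG^\pm)}(H^*(BH^\pm),\QQ)$ of the Eilenberg--Moore spectral sequence is then spanned by $1$ and at most one further class, of odd total degree. So $F^\pm$ has the rational homology of a point or of an odd-dimensional sphere, which is excluded. Hence $Q\ne0$, and (1) applies.
\end{proof}

\section{Aloff--Wallach and Berger fibers}\label{S5}

In this section we prove Theorem~\ref{D} and keep its hypotheses. In particular $\dim\fp^+=1$, and $X$ is Cohen--Macaulay if and only if $Q=0$.

\subsection{Reduction and low degrees}

Let $Q_0$ be the module $Q$ of the diagram of identity components. Since $F^\pm$ is connected, $K^\pm=K_0^\pm H$ and $A^\pm=H^*(BK_0^\pm)^H$. Taking invariants is exact, so
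\begin{equation}\label{inv}
Q=(Q_0)^H .
\end{equation}
By the assumption on $H$ we get $Q=Q_0$, and the problem depends only on the Lie algebras.

From now on we use real coefficients and polynomial degrees. Thus $B$ is the ring of invariant polynomials on $\fh$, and $A^\pm$ is that on $\fk^\pm$. We write $\bar A^\pm\subseteq B$ for the image of $A^\pm$. It is generated by the invariants of $\fl^\pm$, pulled back by the projection $\fh\to\fl^\pm$, and by the invariants of $\fh/\fh^\pm\cong\fc^\pm$.

The space $Q$ is a graded module over $\bar A^-\cap\bar A^+$. By Nakayama's lemma, its vanishing may be tested after dividing $B$ by any homogeneous elements of positive degree in $\bar A^-\cap\bar A^+$.

\begin{lem}\label{reduce}
We may assume that $\fh=\fh^-+\fh^+$.
\end{lem}

\begin{proof}
Let $\fh'$ be the ideal $\fh^-+\fh^+$. The invariants of $\fh/\fh'$ lie in both $\bar A^\pm$, and dividing by those of positive degree replaces $B$ by the invariants of $\fh'$. Since $\fl^\pm+\fh'$ is an ideal of $\fk^\pm$, its invariants extend to $\fk^\pm$. So we may replace $(\fh,\fk^\pm)$ by $(\fh',\fl^\pm+\fh')$. This does not affect $\fl^\pm$, $\fh^\pm$, $\theta$ or the linking ideals.
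\end{proof}

We make this assumption for the rest of the section. The center of $\fh$ is then $\fz=\fp^-+\fp^+$. Let $k^0$ be the number of simple ideals common to $\fh^-$ and $\fh^+$.

\begin{lem}\label{low}
If $Q=0$, then $\fp^-\cap\fp^+=0$ and $\dim\fp^-+k^0\le1$. If moreover $\dim\fp^-=1$, then $0<\theta<\pi/2$.
\end{lem}

\begin{proof}
In degree one, $B$ is $\fz^*$ and $\bar A^\pm$ is the annihilator of $\fp^\pm$. Hence $\fp^-\cap\fp^+=0$.

Let $d^\pm=\dim\fp^\pm$. Let $k$ and $k^\pm$ be the numbers of simple ideals of $\fh$ and $\fh^\pm$, so that $k=k^-+k^+-k^0$. In degree two,
\[
\dim B_2=\binom{d^-+d^++1}2+k,\qquad \dim A_2^\pm=1+\binom{d^\mp+1}2+k-k^\pm .
\]
The inner product lies in both $\bar A_2^\pm$. Therefore $\dim Q_2\ge d^-d^++k^0-1$, and $d^+=1$ gives the stated inequality.

Suppose that $\fp^\pm=\RR a^\pm$ are orthogonal. Let $f$ be an invariant symmetric bilinear form on $\fk^+$. As $a^+$ lies in a simple ideal, $f(a^+,\cdot)$ is a multiple of $\langle a^+,\cdot\rangle$, so $f(a^-,a^+)=0$. The same holds for $\fk^-$. Hence the quadratic polynomial $\langle a^-,\cdot\rangle\langle a^+,\cdot\rangle$ does not lie in $\bar A^-+\bar A^+$.
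\end{proof}

In particular $Q\ne0$ if $\tilde F^-=W^6$.

\subsection{Aloff--Wallach fibers}

Let $\tilde F^+=W^7_{p,q}$. Choose a unit vector $a^+\in\fp^+=\fh^+$ and put $t=\langle a^+,\cdot\rangle$. Then $B=C[t]$, where $C\subseteq\bar A^+$ is the ring of invariants of $\fh/\fp^+$.

Let $\phi$ be the projection to $\fl^+=\su(3)$ of the orthogonal complement of $a^+$ in $\fh$. Its image commutes with $a^+$ and is orthogonal to it. So the image is zero, a line, or $\su(2)$, and the last case occurs exactly when there is a linking ideal. Put $s^2=|\phi(\cdot)|^2\in C$ and
\[
u=t^2-3s^2 .
\]
Every $f\in B$ is congruent modulo $u$ to a unique $f_0+f_1t$ with $f_0,f_1\in C$. We define a $C$-linear map $\delta\colon B\to C$ by $\delta(f)=f_1$.

\begin{lem}\label{AW}
We have $\bar A^+=C+uB=\ker\delta$. Consequently $Q\cong C/\delta(\bar A^-)$, up to a degree shift.
\end{lem}

\begin{proof}
Use orthonormal coordinates $(t,s)$ on a Cartan subalgebra of $\su(3)$ containing $a^+$ and a Cartan subalgebra of $\im\phi$. The basic invariants are $t^2+s^2$ and a harmonic cubic
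\[
\alpha(t^3-3ts^2)+\beta(3t^2s-s^3).
\]
Here $\alpha\ne0$, because $\det a^+$ is a non-zero multiple of $pq(p+q)$. If $\im\phi=\su(2)$, then $s\mapsto-s$ is a Weyl reflection and $\beta=0$. Otherwise $s$ pulls back to an element of $C$. In either case the second summand lies in $C[t^2]=C[u]$. Hence $\bar A^+=C[u,tu]$. Since $B=C[u]\oplus tC[u]$, this ring is $C+uB$.
\end{proof}

\begin{prop}\label{HP}
Let $\fp^-=0$. Then $Q=0$ if and only if $\tilde F^-=\HP^n$ and there is a linking ideal.
\end{prop}

\begin{proof}
Here $\fh=\fh^-\oplus\fp^+$, the ring $C$ consists of the invariants of $\fh^-$, and $\bar A^-=A'[t]$, where $A'\subseteq C$ is the ring of invariants of $\fl^-$. We have $\delta(t^{2j})=0$ and $\delta(t^{2j+1})=(3s^2)^j$, so $\delta(\bar A^-)=A'[s^2]$. By Nakayama's lemma, $Q=0$ if and only if $s^2$ generates the algebra
\[
C/A'_{>0}C=H^*(\tilde F^-;\RR).
\]
Without a linking ideal, $s^2=0$ and this fails. By the table, $\fh^-$ has an ideal $\su(2)$ only for $\HP^n$ and $W^{12}$. For $W^{12}$ the condition fails because $b_4=2$. For $\HP^n$, the polynomial $s^2$ is supported on one of the two simple ideals of $\fh^-$. It is therefore not a multiple of the Killing form of $\fl^-$, and so it generates the cohomology.
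\end{proof}

Now let $\dim\fp^-=1$ and $0<\theta<\pi/2$. Complete $t$ to orthonormal coordinates $(t,y)$ on $\fz$, with signs chosen so that $\fp^-$ is spanned by $(\cos\theta,\sin\theta)$. Put
\[
x=t\cos\theta+y\sin\theta,\qquad z=y\cos\theta-t\sin\theta .
\]
Then $z$ vanishes on $\fp^-$, so $z\in\bar A^-$.

\begin{prop}\label{unlinked}
If there is no linking ideal, then $Q=0$.
\end{prop}

\begin{proof}
Let $C'$ be the ring of invariants of $[\fh,\fh]=[\fh^-,\fh^-]$. Then $C=C'[y]$ and $B=C'[t,y]$. As $\phi$ vanishes on $[\fh,\fh]$, we have $3s^2=\mu y^2$ with $\mu\ge0$. For $k\ge1$ it follows that
\[
\delta(z^k)=-\lambda_ky^{k-1},\qquad
\lambda_k=\sum_{j\text{ odd}}\binom kj\mu^{(j-1)/2}\cos^{k-j}\theta\,\sin^j\theta>0 .
\]
Moreover, the ideal $J=(t,y)$ satisfies $\delta(J^{k+1})\subseteq y^kC$.

The inclusion $[\fh^-,\fh^-]\subseteq\fl^-$ is one of
\[
\su(n)\subset\su(n+1),\qquad\sy(n)\subset\sy(n+1),\qquad 0\subset\su(3),\qquad\sy(2)\subset\su(5).
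\]
In each case restriction of invariants is onto, as the coefficients of the characteristic polynomial show. So every $g\in C'$ is congruent modulo $J$ to some $\tilde g\in\bar A^-$, and
\[
\delta(\tilde gz^k)\equiv-\lambda_k\,g\,y^{k-1}\pmod{y^kC}.
\]
By induction, $\delta(\bar A^-)+y^kC=C$ for all $k$. Since $\delta(\bar A^-)$ is graded, it equals $C$.
\end{proof}

\begin{prop}\label{linked}
If there is a linking ideal $\fs$, then $Q\ne0$ exactly for the triples listed in Theorem~\ref{D}(1)(b).
\end{prop}

\begin{proof}
By the table, either $\fl^-=\su(3)$ and $\tilde F^-=\CP^2$, or $\fl^-=\sy(2)$ and $\tilde F^-=\CP^3$. We have $\fh=\fs\oplus\fz$ and $B=\RR[t,y,w]$, where $w$ is the squared norm on $\fs$. Further, $s^2=\kappa w$, and $0<\kappa<1$ because $\fs\not\subseteq\fl^+$. Finally
\[
\bar A^-=\RR[z,\ x^2+w,\ g],\qquad
g=\begin{cases}x^3-3xw&\text{for }\CP^2,\\ x^2w&\text{for }\CP^3.\end{cases}
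\]

The numbers $\kappa$ and $\tan^2\theta$ are rational. Indeed, $\fp^\pm$ are tangent to commuting circle subgroups, so they are spanned by elements with eigenvalues in $i\ZZ$. A coroot of $\fs$ and its image under $\phi$ also have eigenvalues in $i\ZZ$.

Divide by the common invariant $t^2+y^2+w=x^2+z^2+w$. Then $B$ becomes $\RR[t,y]$ and $\bar A^+$ becomes $\RR[y]+(t^2+by^2)$, where
\[
b=\frac{3\kappa}{1+3\kappa}\in\Bigl(0,\frac34\Bigr).
\]
In each positive degree this subspace has codimension one. It consists of the forms which take a real value at the point $P=(t,y)=(i\sqrt b,1)$. The ring $\bar A^-$ becomes $\RR[z,\bar g]$, where $\bar g=4x^3+3xz^2$ or $\bar g=x^4+x^2z^2$ respectively. Thus $Q\ne0$ if and only if, for some $k\ge1$, all monomials of degree $k$ in $z$ and $\bar g$ are real at $P$.

We have $z(P)=\cos\theta-i\sqrt b\sin\theta$. Its argument is $-\psi$, where $0<\psi<\pi/2$ and
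\[
\tan^2\psi=m:=b\tan^2\theta\in\QQ .
\]
If $z(P)^k$ is real, then $2\cos2\psi=2(1-m)/(1+m)$ is a rational algebraic integer. Hence $z(P)^k$ is real precisely in the following cases:
\[
m=3\text{ and }3\mid k,\qquad m=1\text{ and }4\mid k,\qquad m=\tfrac13\text{ and }6\mid k .
\]
For $\CP^3$ and $m=3$, the only monomial of degree $3$ is $z^3$, so $Q\ne0$. This is the family $\tan^2\theta=3+1/\kappa$.

In all other cases $k\ge\deg\bar g$, and the remaining condition is that $\bar g/z^{\deg\bar g}$ be real at $P$. Write $x(P)/z(P)=\xi=\xi_1+i\xi_2$. From $x(P)=\sin\theta+i\sqrt b\cos\theta$ we obtain
\[
\xi_1^2=\frac{m(1-b)^2}{b(1+m)^2}\ne0,\qquad \xi_2^2=\frac{(b+m)^2}{b(1+m)^2}\ne0 .
\]

For $\CP^2$, the number $4\xi^3+3\xi$ is real if and only if $12\xi_1^2-4\xi_2^2+3=0$, that is,
\[
(12m-4)b^2+(3m^2-26m+3)b+12m-4m^2=0 .
\]
For $m=3,1,\frac13$ this reads $b(2b-3)=0$, $(2b-1)(b-2)=0$ and $3b=2$ respectively. The admissible solutions are $(m,b)=(1,\frac12)$ and $(\frac13,\frac23)$.

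For $\CP^3$, the number $\xi^4+\xi^2$ is real if and only if $2\xi_1^2-2\xi_2^2+1=0$, that is,
\[
(2m-2)b^2+(m^2-6m+1)b+2m-2m^2=0 .
\]
For $m=1,\frac13$ this reads $b=0$ and $(3b-1)(b+1)=0$ respectively. The only admissible solution is $(m,b)=(\frac13,\frac13)$.

The formulas $\tan^2\theta=m/b$ and $\kappa=b/(3-3b)$ turn these solutions into the three isolated triples.
\end{proof}

Lemma~\ref{low} and Propositions~\ref{HP}, \ref{unlinked} and \ref{linked} prove Theorem~\ref{D}(1).

\subsection{Berger fibers}

Let $\tilde F^+=B^{13}$. One configuration is excluded by the compactness of $G$.

\begin{lem}\label{nogo}
If $\fp^-=0$, then $k^0=0$.
\end{lem}

\begin{proof}
Otherwise $\sy(2)$ is an ideal of $\fh^-$, and the table gives $\tilde F^-=\HP^2$. Then
\[
\fh=\RR\oplus\sy(2)\oplus\sy(1),\qquad \fk^-=\RR\oplus\sy(3),\qquad\fk^+=\su(5)\oplus\sy(1).
\]
Take standard coordinates $(t;x_1,x_2;x_3)$ on a Cartan subalgebra of $\fh$. The Weyl group of $\fk^-$ acts by signed permutations of the $x_j$. The component in $\su(5)$ has eigenvalues $i$ times $t\pm x_1$, $t\pm x_2$, $-4t$. Consider the plane of elements
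\[
v(\alpha,\beta)=\Bigl(\frac{2\alpha-\beta}5;\ \alpha,\beta;\ \alpha-\beta\Bigr)
\]
and the two linear involutions
\[
\sigma^-(\alpha,\beta)=(\alpha-\beta,-\beta),\qquad
\sigma^+(\alpha,\beta)=\Bigl(\frac{\alpha+\beta}2,\frac{3\alpha-\beta}2\Bigr).
\]
The map $\sigma^-$ fixes $t$ and acts on the $x_j$ by a signed permutation. The eigenvalues of $v(\alpha,\beta)$ in $\su(5)$ are $i/5$ times
\[
7\alpha-\beta,\qquad-3\alpha-\beta,\qquad2\alpha+4\beta,\qquad2\alpha-6\beta,\qquad-8\alpha+4\beta .
\]
The map $\sigma^+$ exchanges the first with the third, fixes the second, and exchanges the last two. It also changes the sign of $x_3$. So both involutions preserve the $G$-conjugacy class of $v(\alpha,\beta)$.

Now $\sigma^+\sigma^-$ has determinant $1$ and trace $-\frac12$. Since the trace is not an algebraic integer, this map is conjugate to a rotation of infinite order. Hence an adjoint orbit of $G$ meets an abelian subalgebra in an infinite set, which is impossible.
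\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}(2)]
Suppose that $Q=0$.

Assume first that $\fp^-=0$. By Lemma~\ref{nogo}, $\fh=\fh^-\oplus\fh^+$ and $\fk^\pm=\fl^\pm\oplus\fh^\mp$. Then $Q$ is the tensor product of the cokernels of restriction from $\fl^\pm$ to $\fh^\pm$. The cokernel for $\fl^+$ is non-zero in degree one. The one for $\fl^-$ is non-zero because $\fh^-$ is a proper subalgebra of equal rank. This is a contradiction.

By Lemma~\ref{low} we therefore have $\dim\fp^-=1$, $\fh^-\cap\fh^+=0$ and $\theta<\pi/2$. It remains to exclude $\CP^n$ for $n\ge2$. In that case $\fl^-$ is $\su(e)$ with $e\ge3$, or $\sy(e/2)$ with $e\ge4$ even. Let $N=\sum n_j\tau^j$ be the Hilbert series of the invariants of $[\fh,\fh]=\sy(2)\oplus[\fh^-,\fh^-]$. The Hilbert series of $B$, $A^+$ and $A^-$ are
\[
\frac N{(1-\tau)^2},\qquad\frac N{(1-\tau)(1-\tau^3)(1-\tau^5)},\qquad\frac N{(1-\tau)(1-\tau^e)} .
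\]
We have $n_0=1$, $n_1=0$ and $n_2=2$. Comparing coefficients of $\tau^5$ gives
\[
\dim Q_5\ \ge\ \dim B_5-\dim A_5^+-\dim A_5^-\ =\ 4-(n_5-n_3)-\sum_{j\le5-e}n_j .
\]
Here $n_5-n_3$ is the number of basic invariants of $[\fh^-,\fh^-]$ of degree $3$ or $5$. For $e=3$ the right-hand side is $4-0-3$. For $e=4,5$ it is at least $4-1-1$. For $e\ge6$ it is at least $4-2-0$. So $Q_5\ne0$, a contradiction.
\end{proof}

\section{Examples and the role of the hypotheses}\label{S6}

\begin{example}[Neither restriction is surjective]\label{E1}
Let $n\ge1$, and let $p\ge q\ge1$ be coprime. In $G=SU(n+3)$ take
\begin{align*}
K^+&=S(U(3)\times U(n)),\\
K^-&=G\cap\{\diag(\zeta^p,\zeta^q,M):\zeta\in S^1,\ M\in U(n+1)\},
\end{align*}
and $H=K^-\cap K^+\cong S^1\times U(n)$. The normal fibers are $F^+=W^7_{p,q}$ and $F^-=\CP^n$. The lines $\fp^+$ and $\fp^-$ are spanned by
\[
i\diag(p,q,-p-q,0,\dots,0)\qquad\text{and}\qquad i\diag(0,0,n,-1,\dots,-1).
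\]
Thus $0<\theta<\pi/2$, and there is no linking ideal. By Theorem~\ref{D}, this Alexandrov space is Cohen--Macaulay, although neither $\rho^-$ nor $\rho^+$ is onto on $H^2$. Since $r^+=\rank G$, the module $H_G^*(X)$ is even free.
\end{example}

\begin{example}[Components]
Extend $SU(3)$ and its Aloff--Wallach circle $S^1_{p,q}$ by complex conjugation, which preserves the standard positively curved metric on $W^7_{p,q}$. This gives
\[
H=S^1_{p,q}\rtimes\ZZ_2\ \subset\ K^\pm=SU(3)\rtimes\ZZ_2\ \subset\ O(6)\ \subset\ G=SO(7).
\]
The ring $H^*(BH)$ is generated by the restriction of the Killing form, so $Q=0$ and $X$ is Cohen--Macaulay. The diagram of identity components has the same normal fibers and $\theta=0$, so it is not Cohen--Macaulay. Hence the assumption on $H$ in Theorem~\ref{D} is needed for its necessity statements. By \eqref{inv}, the sufficiency statement holds without it.
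\end{example}

\begin{example}[Higher corank]
The diagram
\[
(SO(3)\times T^n,\ O(2),\ SO(3),\ O(2)\times T^n)
\]
has $r^+=r+n$, and $\rho^-$ is an isomorphism. It is Cohen--Macaulay for every $n$, so condition (3) of Theorem~\ref{A} cannot be omitted. On the other hand, Theorem~\ref{B} gives depth $1$ and dimension $n$ for the diagram $(T^n,1,S^1,T^n)$, in agreement with the computation in \cite{AZ}.
\end{example}

\begin{example}[The remaining Berger configurations]
The conditions in Theorem~\ref{D}(2) are not sufficient. In $G=SU(6)$ take
\[
K^+=S(U(5)\times U(1)),\qquad K^-=G\cap\bigl((Sp(2)\cdot S^1)\times U(2)\bigr),\qquad H=K^-\cap K^+ .
\]
Then $F^+=B^{13}$, $F^-=S^2$, $\fh^-\cap\fh^+=0$ and $\cos^2\theta=\frac25$. In polynomial degree three, $B$ has dimension $6$ and $A^\pm$ each have dimension $3$. The cubic invariant of $\su(6)$ restricts to a non-zero element of both images. Hence $Q\ne0$.
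\end{example}

\end{document}
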